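\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\tr}[1]{\operatorname{tr}[#1]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{xmpl}{Example}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\title[Signal detection from one Gaussian integral]{Regularized signal detection in inverse problems from one Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marteau and Math\'e bounded the separation radius of tests which are built from general regularization schemes. Their proof estimates one quantile under the null hypothesis and another under the alternative, by means of two deviation inequalities. It is shown that neither estimate is needed. When two Markov inequalities are multiplied, the threshold of the test cancels and an explicit Gaussian integral remains. This gives a short, self-contained proof of their theorems on linear regularization and on projection schemes, with smaller constants.
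\end{abstract}
\maketitle

\section{Introduction and motivation}

Signal detection in an inverse problem asks whether indirect and noisy data contain any signal at all. Let $T\colon H\to K$ be a non-zero compact linear operator between real Hilbert spaces, and suppose that the data are
\begin{equation}\label{eq:model}
Y=Tf+\sigma\xi ,
\end{equation}
with unknown $f\in H$, known $\sigma>0$ and Gaussian white noise $\xi$. For a smoothness class $\cE\subset H$, the task is to decide between
\[
H_0\colon f=0\qquad\text{and}\qquad H_{1,\rho}\colon f\in\cE,\ \norm f>\rho .
\]
A null hypothesis $f=f_0$ is reduced to this one by subtracting $Tf_0$ from the data. Throughout, $\alpha,\beta\in(0,1)$ are the prescribed error probabilities. A level-$\alpha$ test $\Phi$, which rejects $H_0$ when $\Phi=1$, is assessed by its \emph{separation radius}
\[
\rho(\Phi,\beta,\cE):=\inf\bigl\{\rho>0:\ \Prob_f(\Phi=0)\le\beta\ \text{ for all } f\in\cE \text{ with }\norm f>\rho\bigr\}.
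\]

For $T=I$, non-asymptotic bounds on this radius are due to Baraud~\cite{Ba}. Inverse problems were treated in~\cite{ISS,LLM} through the singular value decomposition of $T$. Marteau and Math\'e~\cite{MM} then allowed general reconstructions $RY$, and rejected $H_0$ for large values of $\norm{RY}^2$. Their main result, \cite[Thm.~3.1]{MM}, bounds the radius for linear regularization in terms of the effective dimension. Its companion, \cite[Thm.~3.2]{MM}, covers projection schemes.

The proofs of such bounds which are known to us follow a common plan. One bounds the upper tail of the statistic under $H_0$, and then its lower tail under the alternative. The second bound involves the signal, which must finally be absorbed into the other side of an inequality. In~\cite{MM} the two tails come from Gaussian concentration and from an extension of an inequality in~\cite{LLM}. The analysis in~\cite{LLM,SJ} rests on the $\chi^2$ deviation inequalities of Laurent and Massart~\cite{LM} and Birg\'e~\cite{Bi}. A concise recent version of the plan, for equal variances, is given by Kim~\cite[App.~B]{Ki}. Chebyshev's inequality offers a shortcut, but it yields powers of $1/\alpha$ and $1/\beta$ where the theorem has logarithms.

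Here we bound the \emph{product} of the two error probabilities instead. No quantile is estimated, the statistic is not centered, and nothing has to be absorbed. The use of exponential moments goes back to Chernoff~\cite{Ch}. Controlling both errors by the moments $\E_0e^{\phi}$ and $\E_fe^{-\phi}$ of a single function $\phi$ is the \emph{detector} principle of Goldenshluger, Juditsky and Nemirovski~\cite{GJN}; quadratic detectors are studied in~\cite{CGJNX,JN}. Our contribution is the observation that this principle, applied to the test of~\cite{MM}, replaces all the probabilistic lemmas behind their theorems by one short computation.

This computation is carried out in Section~\ref{sec:test}. In Section~\ref{sec:radius} we deduce the theorems for linear regularization (\S\,\ref{sec:lin}) and for projection schemes (\S\,\ref{sec:proj}). The constants are discussed in \S\,\ref{sec:disc}, including a normalization which is implicit in~\cite{MM} and cannot be omitted. The Gaussian integral is evaluated in the appendix. No result from the papers cited above is used in the proofs.

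\section{Construction and power of the test}\label{sec:test}

\subsection{Notation and assumptions}

\begin{ass}[white noise]
The variables $\scalar{\xi}{g}$, $g\in K$, are jointly Gaussian and centered, with $\E\scalar{\xi}{g_1}\scalar{\xi}{g_2}=\scalar{g_1}{g_2}$. Equation~\eqref{eq:model} means that $\scalar Yg=\scalar{Tf}g+\sigma\scalar\xi g$ is observed for each $g\in K$.
\end{ass}

Let $R\colon K\to H$ be a Hilbert--Schmidt operator with singular value decomposition $R=\sum_j\lambda_j\scalar{\cdot}{\psi_j}\phi_j$. Then $RY=\sum_j\lambda_j\scalar Y{\psi_j}\phi_j$, and hence
\begin{equation}\label{eq:Z}
Z:=\norm{RY}^2=\sum_j(\theta_j+\sigma_j\varepsilon_j)^2,\qquad
\theta_j:=\lambda_j\scalar{Tf}{\psi_j},\quad \sigma_j:=\sigma\lambda_j ,
\end{equation}
with independent standard Gaussian $\varepsilon_j$. The noiseless reconstruction $f_R:=RTf$ has $\norm{f_R}^2=\sum_j\theta_j^2$. The noise is measured by
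\[
S^2:=\sum_j\sigma_j^2=\sigma^2\tr{R^*R},\qquad
v^2:=\max_j\sigma_j^2=\sigma^2\norm R^2,\qquad
V^2:=\sum_j\sigma_j^4 ,
\]
so that $V\le Sv$. Finally, let
\[
x_\alpha:=\log(1/\alpha),\qquad x_\beta:=\log(1/\beta),\qquad x:=x_\alpha+x_\beta .
\]

\subsection{The test and its first kind error}

Let $q$ be the $(1-\alpha)$-quantile of $Z$ under $H_0$, so that
\begin{equation}\label{eq:q}
\Prob_0(Z>q)\le\alpha\le\Prob_0(Z\ge q).
\end{equation}
The test $\Phi_{\alpha,R}:=\mathbf 1_{\{Z>q\}}$ has level $\alpha$ by the left inequality. It is the test of~\cite{MM}, where $S^2$ is subtracted from both $Z$ and $q$. The right inequality is all that we need to know about $q$.

\subsection{Bounding the second kind error}

\begin{proposition}\label{pro:power}
If $R\neq0$ and
\begin{equation}\label{eq:r0}
\norm{f_R}^2\ \ge\ r_0^2:=2\sqrt{2x}\,V+4x\,v^2 ,
\end{equation}
then $\Prob_f(\Phi_{\alpha,R}=0)\le\beta$.
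\end{proposition}

\begin{proof}
Let $p:=\Prob_f(Z\le q)$ and $c:=v^2+V/\sqrt{2x}$. By~\eqref{eq:q} and Markov's inequality,
\[
\alpha\le e^{-q/(2c)}\,\E_0\,e^{Z/(2c)},\qquad
p\le e^{q/(2c)}\,\E_f\,e^{-Z/(2c)} .
\]
Multiply these inequalities, so that $q$ cancels. As $c>v^2$, the Gaussian integral~\eqref{eq:gauss} evaluates both expectations, and we obtain
\[
(\alpha p)^2\le\prod_j\frac{\exp\bigl(-\theta_j^2/(c+\sigma_j^2)\bigr)}{(1-\sigma_j^2/c)(1+\sigma_j^2/c)}
\le\exp\Bigl(\frac{V^2}{c^2-v^4}-\frac{\norm{f_R}^2}{c+v^2}\Bigr).
\]
The second step uses $(1-\sigma_j^4/c^2)^{-1}=1+\sigma_j^4/(c^2-\sigma_j^4)$, $1+u\le e^u$ and $\sigma_j\le v$. By the choice of $c$ and by~\eqref{eq:r0}, the last exponent is
\[
\frac{\sqrt{2x}\,V-\norm{f_R}^2}{c+v^2}\le-\frac{\sqrt{2x}\,V+4xv^2}{V/\sqrt{2x}+2v^2}=-2x .
\]
Thus $\alpha p\le e^{-x}=\alpha\beta$.
\end{proof}

The results of~\cite{MM} are stated in terms of
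\begin{equation}\label{eq:r}
r^2=r^2(\Phi_{\alpha,R},\beta):=C^*_{\alpha,\beta}\,Sv+(4x_\alpha+8x_\beta)v^2,\qquad
C^*_{\alpha,\beta}:=4\sqrt{x_\beta}+4\sqrt{2x_\alpha}.
\end{equation}
Since $V\le Sv$ and $\sqrt x\le\sqrt{x_\alpha}+\sqrt{x_\beta}$, we have $r_0\le r$.

\section{The separation radius on source sets}\label{sec:radius}

Let $\varphi$ be an \emph{index function}, that is, a continuous non-decreasing function with $\varphi(0)=0$. The alternatives are taken from the \emph{source set}
\[
\cE_\varphi:=\{\varphi(T^*T)\omega:\ \norm\omega\le1\}.
\]
Suppose that $\norm{f-f_R}\le b$ for all $f\in\cE_\varphi$. If $f\in\cE_\varphi$ and $\norm f>r_0+b$, then $\norm{f_R}>r_0$, and in particular $R\ne0$. Proposition~\ref{pro:power} therefore gives
\begin{equation}\label{eq:reduction}
\rho(\Phi_{\alpha,R},\beta,\cE_\varphi)\le r_0+b .
\end{equation}
It remains to bound $v$, $S$ and $b$. These estimates are standard, see~\cite{MM} and the references there, and we include their proofs.

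\begin{ass}\label{ass:HS}
The singular numbers $s_1\ge s_2\ge\dots$ of $T$ obey $\sum_js_j^2<\infty$.
\end{ass}

Under this assumption the \emph{effective dimension}
\[
\cN(\tau):=\tr{(T^*T+\tau I)^{-1}T^*T}=\sum_j\frac{s_j^2}{s_j^2+\tau},\qquad\tau>0,
\]
is finite and positive.

\subsection{Linear regularization}\label{sec:lin}

\begin{de}[regularization, qualification]\label{de:reg}
A \emph{regularization} is a family of real functions $g_\tau$ on $[0,\norm{T^*T}]$, indexed by $\tau>0$, for which $|1-tg_\tau(t)|$ and $\tau|g_\tau(t)|$ are bounded uniformly in $t$ and $\tau$. We denote by $\gamma_*$ any constant such that
\begin{equation}\label{eq:gstar}
\tau|g_\tau(t)|\le\gamma_*\qquad\text{and}\qquad \tau\,t\,g_\tau^2(t)\le\gamma_*^2
\end{equation}
for all $\tau$ and all eigenvalues $t>0$ of $T^*T$. The regularization has \emph{qualification} $\varphi$, with constant $\gamma$, if $|1-tg_\tau(t)|\,\varphi(t)\le\gamma\varphi(\tau)$ for all $t$ and $\tau$.
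\end{de}

The reconstruction is $R_\tau:=g_\tau(T^*T)T^*$. We write $f_\tau$ and $\Phi_{\alpha,\tau}$ for $f_R$ and $\Phi_{\alpha,R}$ when $R=R_\tau$.

\begin{remark}\label{rem:gstar}
Every regularization in the sense of~\cite{MM} is covered. Indeed, if $\tau|g_\tau(t)|\le a$ and $|tg_\tau(t)|\le a'$, then~\eqref{eq:gstar} holds with $\gamma_*=\max\{a,\sqrt{aa'}\}$. For spectral cut-off and Tikhonov regularization this gives $\gamma_*=1$. The definition in~\cite{MM} lists only the first inequality of~\eqref{eq:gstar}. The second one is equivalent to the bound $v^2\le\gamma_*^2\sigma^2/\tau$, which is stated in \cite[Lem.~3.1(ii)]{MM} and from which the constant of their theorem is computed. Example~\ref{ex:gstar} below shows that the theorem requires this reading of $\gamma_*$.
\end{remark}

\begin{lemma}\label{lem:lin}
Under Assumption~\ref{ass:HS} and qualification $\varphi$, the operator $R=R_\tau$ satisfies
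\begin{equation}\label{eq:three}
v^2\le\gamma_*^2\frac{\sigma^2}{\tau},\qquad
S^2\le2\gamma_*^2\frac{\sigma^2\cN(\tau)}{\tau},\qquad
\sup_{f\in\cE_\varphi}\norm{f-f_R}\le\gamma\varphi(\tau).
\end{equation}
\end{lemma}

\begin{proof}
The non-zero eigenvalues of $R_\tau R_\tau^*$ are among the numbers $tg_\tau^2(t)$, $t=s_j^2$, so the first bound is contained in~\eqref{eq:gstar}. Also by~\eqref{eq:gstar} we have $\tau(t+\tau)g_\tau^2(t)\le2\gamma_*^2$, and hence
\[
tg_\tau^2(t)\le\frac{2\gamma_*^2}{\tau}\,\frac t{t+\tau}.
\]
Summation over $t=s_j^2$ gives the second bound; in particular $R_\tau$ is Hilbert--Schmidt. The third bound follows from the qualification, because $f-f_\tau=(I-T^*Tg_\tau(T^*T))\varphi(T^*T)\omega$ with $\norm\omega\le1$.
\end{proof}

We can now prove the main theorem. Assertions (i) and (ii) constitute \cite[Thm.~3.1]{MM}, and (iii) sharpens (ii).

\begin{thm}\label{thm:lin}
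Let Assumption~\ref{ass:HS} hold, and let the regularization $g_\tau$ have qualification $\varphi$. Suppose that $\tau_*$ solves $\varphi^2(\tau)=\sigma^2\sqrt{\cN(\tau)}/\tau$, and put
\[
B:=\sqrt2\,C^*_{\alpha,\beta}\gamma_*^2+\frac{(4x_\alpha+8x_\beta)\gamma_*^2}{\sqrt{\cN(\tau_*)}}+\gamma^2 .
\]
Then the following bounds hold.
\begin{enumerate}
\item[(i)] $\displaystyle\inf_{\tau>0}\bigl(r^2(\Phi_{\alpha,\tau},\beta)+\norm{f-f_\tau}^2\bigr)\le B\,\varphi^2(\tau_*)$ for all $f\in\cE_\varphi$.
\item[(ii)] $\rho^2(\Phi_{\alpha,\tau_*},\beta,\cE_\varphi)\le2B\,\varphi^2(\tau_*)$.
\item[(iii)] $\displaystyle\rho(\Phi_{\alpha,\tau_*},\beta,\cE_\varphi)\le\Bigl(\gamma+2\gamma_*\Bigl(\sqrt x+\frac{x}{\sqrt{\cN(\tau_*)}}\Bigr)^{1/2}\Bigr)\varphi(\tau_*)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\tau=\tau_*$ and $b:=\gamma\varphi(\tau_*)$. Since $\sigma^2\sqrt{\cN(\tau_*)}/\tau_*\le\varphi^2(\tau_*)$, the bounds~\eqref{eq:three} yield
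\[
V\le Sv\le\sqrt2\,\gamma_*^2\varphi^2(\tau_*),\qquad
v^2\le\frac{\gamma_*^2\varphi^2(\tau_*)}{\sqrt{\cN(\tau_*)}},\qquad
\norm{f-f_R}\le b .
\]
Inserting these into~\eqref{eq:r} gives $r^2+b^2\le B\varphi^2(\tau_*)$, and hence (i). Then (ii) follows from~\eqref{eq:reduction}, because $(r_0+b)^2\le2(r^2+b^2)$. Inserting them into~\eqref{eq:r0} instead, \eqref{eq:reduction} gives (iii).
\end{proof}

\subsection{Projection schemes}\label{sec:proj}

Here $T$ has infinite rank. Let $P_m$ and $Q_n$ be the orthogonal projections onto an $m$-dimensional space $H_m\subset H$ and a finite dimensional space $K_n\subset K$, where $n=n(m)$ is such that $Q_nT$ is injective on $H_m$. The reconstruction is the Moore--Penrose inverse $R_m:=(Q_nTP_m)^\dagger$. The hypotheses of~\cite{MM} are collected in the next definition, in which $\operatorname j(T,H_m):=\inf\{\norm{Tu}:u\in H_m,\ \norm u=1\}$.

\begin{de}\label{de:proj}
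The scheme is \emph{admissible} for $\varphi$ if there are positive constants $D_R,C_B,D_Q,C_D$ such that, for all $m$,
\begin{align*}
\norm{R_m}&\le D_R/\operatorname j(T,H_m)&&\text{(robustness)},\\
\operatorname j(T,H_m)&\ge C_Bs_m&&\text{(Bernstein-type inequality)},\\
\norm{R_mT}&\le D_Q&&\text{(quasi-optimality)},\\
\norm{(I-P_m)\varphi(T^*T)}&\le C_D\varphi(s_{m+1}^2)&&\text{(degree of approximation)}.
\end{align*}
\end{de}

\begin{lemma}\label{lem:proj}
For an admissible scheme, and under Assumption~\ref{ass:HS}, the operator $R=R_m$ satisfies~\eqref{eq:three} with $\tau=s_m^2$, $\gamma_*=D_R/C_B$ and $\gamma=D_QC_D$.
\end{lemma}

\begin{proof}
The bound on $v$ follows from the first two conditions. The first $m$ terms of $\cN(s_m^2)$ are at least $1/2$, and $R_m$ has rank $m$. Thus $S^2\le mv^2\le2\cN(s_m^2)v^2$, which gives the bound on $S$.

For the bias it suffices to show that $\Pi:=R_mT$ obeys
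\begin{equation}\label{eq:oblique}
\norm{f-\Pi f}\le\norm\Pi\,\norm{f-P_mf},
\end{equation}
since on $\cE_\varphi$ the right side is at most $D_QC_D\varphi(s_{m+1}^2)\le\gamma\varphi(s_m^2)$. Inequality~\eqref{eq:oblique} is classical, see~\cite{Na,Sz}, and it can be verified as follows. The map $\Pi$ takes values in $H_m$, and it is the identity there because $R_mTP_m=R_mQ_nTP_m=P_m$. Hence $f-\Pi f=h-u$, where $h:=f-P_mf$ and $u:=\Pi h$ are orthogonal. If $u=0$, then~\eqref{eq:oblique} follows from $\norm\Pi\ge1$. Otherwise $w:=\norm u^2h+\norm h^2u$ has $\norm w=\norm u\,\norm h\,\norm{h-u}$ and $\Pi w=\norm{h-u}^2u$, so that $\norm{\Pi w}\le\norm\Pi\,\norm w$ is~\eqref{eq:oblique}.
\end{proof}

\begin{thm}\label{thm:proj}
Let Assumption~\ref{ass:HS} hold, and let the scheme be admissible for $\varphi$. Let $m_*$ be any index, for instance the largest one, with
\[
\varphi^2(s_{m_*}^2)\ge\sigma^2\sqrt{\cN(s_{m_*}^2)}\big/s_{m_*}^2 .
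\]
Then (i)--(iii) of Theorem~\ref{thm:lin} hold for the test based on $R_{m_*}$, with
\[
\tau_*=s_{m_*}^2,\qquad\gamma_*=D_R/C_B,\qquad\gamma=D_QC_D,
\]
and with the infimum in (i) taken over the reconstructions $R_m$.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:lin} used only~\eqref{eq:three} and $\sigma^2\sqrt{\cN(\tau_*)}/\tau_*\le\varphi^2(\tau_*)$. These hold by Lemma~\ref{lem:proj} and the choice of $m_*$.
\end{proof}

\begin{remark}
In \cite[Thm.~3.2]{MM} the factor $\sqrt2$ in $B$ is replaced by a constant $C_r$, which is assumed to satisfy $ms_m^{-2}\le C_r^2A_m$ for all $m$, where $A_m:=\sum_{j\le m}s_j^{-2}$. Theorem~\ref{thm:proj} needs no such condition, and so it also covers exponentially decaying singular numbers. It contains the former result, because necessarily $C_r>\sqrt2$. Indeed, $C_r^2\le2$ would give $(m-2)A_m\le mA_{m-1}$, so that $A_m/(m(m-1))$ is non-increasing for $m\ge2$. Then $s_m^{-2}\le2A_m/m\le(m-1)A_2$, contrary to Assumption~\ref{ass:HS}.
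\end{remark}

\subsection{Discussion}\label{sec:disc}

The proofs are complete at this point. Since $r_0\le r$, Proposition~\ref{pro:power} contains \cite[Prop.~2.2]{MM}, and it can be substituted for that result wherever it is used, for instance in the analysis of adaptive tests. We add two comments on the constants.

First, the short argument loses nothing in the numerical constants of~\eqref{eq:r0}. Suppose that Proposition~\ref{pro:power} holds with $a_1\sqrt x\,V+a_2xv^2$ in place of $r_0^2$, for absolute constants $a_1,a_2$. Take $T=R=I$ on $\mathbb R^d$, $\sigma=1$ and $\beta=\alpha<1/2$, so that $v=1$ and $V=\sqrt d$. The $(1-\alpha)$-quantile $z$ of a standard Gaussian variable $\varepsilon$ satisfies $z^2/x\to1$ as $\alpha\to0$. For $d=1$, the Neyman--Pearson lemma shows that both errors can be at most $\alpha$ only if $|f|\ge2z$, which forces $a_2\ge4$. For fixed $\alpha$, $d\to\infty$ and $\norm f^2=a_1\sqrt{xd}+a_2x$, the second kind error tends to $\Prob(\varepsilon\le z-a_1\sqrt{x/2})$ by the central limit theorem. Thus $a_1\sqrt{x/2}\ge2z$, which forces $a_1\ge2\sqrt2$.

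Second, Theorem~\ref{thm:lin}(ii) is false if $\gamma_*$ is only required to satisfy the first inequality of~\eqref{eq:gstar}.

\begin{xmpl}\label{ex:gstar}
Let $g_\tau(t)=1/\tau$ for $t\le9\tau$, and $g_\tau(t)=1/t$ otherwise. Then $\tau|g_\tau|\le1$, and $g_\tau$ has qualification $\varphi(t)=t$ with $\gamma=72$. Fix $\beta$, let $\alpha\to0$, and take $T=\operatorname{diag}(1,3\sqrt\alpha)$ on $\mathbb R^2$. Choose $\sigma$ such that $\tau_*=\alpha$. Then $1\le\cN(\tau_*)\le2$ and $\delta:=\sigma^2/\alpha\le\alpha^2$. With $\gamma_*=1$, assertion (ii) would give $\rho^2\le(8+o(1))x_\alpha\delta$.

However, $f=(3\sqrt{x_\alpha\delta},0)$ belongs to $\cE_\varphi$ for small $\alpha$, and under $\Prob_f$
\[
\frac Z{9\delta}=\Bigl(\sqrt{x_\alpha}+\frac{\sqrt\alpha}3\,\varepsilon_1\Bigr)^2+\varepsilon_2^2=(1+o_{\Prob}(1))\,x_\alpha .
\]
On the other hand, $q/(9\delta)$ is at least the $(1-\alpha)$-quantile of $\varepsilon_2^2$, which is $(2+o(1))x_\alpha$. Therefore $\Prob_f(\Phi_{\alpha,\tau_*}=0)\to1$, and $\rho^2\ge9x_\alpha\delta$ for small $\alpha$.
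\end{xmpl}

\appendix
\section{A Gaussian integral}

\begin{lemma}
Let $Z$ be as in~\eqref{eq:Z}. If $c>0$ or $c<-v^2$, then
\begin{equation}\label{eq:gauss}
\bigl(\E_f\,e^{-Z/(2c)}\bigr)^2=\prod_j\frac{\exp\bigl(-\theta_j^2/(c+\sigma_j^2)\bigr)}{1+\sigma_j^2/c}.
\end{equation}
\end{lemma}

\begin{proof}
For a single term of $Z$, complete the square:
\[
u^2+\frac{(\theta_j+\sigma_ju)^2}{c}
=\Bigl(1+\frac{\sigma_j^2}c\Bigr)\Bigl(u+\frac{\theta_j\sigma_j}{c+\sigma_j^2}\Bigr)^2+\frac{\theta_j^2}{c+\sigma_j^2}.
\]
Multiply by $-1/2$, exponentiate and integrate against $du/\sqrt{2\pi}$. The square of the result is the $j$th factor in~\eqref{eq:gauss}. Finite sums follow by independence, and infinite sums by monotone convergence if $c<0$ and by dominated convergence if $c>0$. The product converges because $(\theta_j)$ and $(\sigma_j)$ are square summable.
\end{proof}

\end{document}
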